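\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\conv{\operatorname{conv}}
\def\vertex{\operatorname{vert}}
\def\Hom{\operatorname{Hom}}
\def\Cut{\operatorname{Cut}}
\def\vol{\operatorname{vol}}
\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\let\epsilon=\varepsilon
\let\phi=\varphi

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{Counting vertex maps from $\Box$ to $\Diamond$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotics of the logarithm of the number of vertices of $\Hom(\Box_m,\Diamond_n)$, the polytope of affine maps from a cube to a crosspolytope. This is the case left open by Gubeladze and Love. For $m\le n\le2^m$ there are $(n\sqrt m)^{(1+o(1))mn}$ vertices, and the other ranges of $m$ and $n$ are settled as well. The vertices correspond to tight correlation Bell inequalities. As an application, the cut polytope of the complete graph on $N$ nodes has $N^{(3/4+o(1))N^2}$ facets. We also obtain the logarithmic asymptotics for $\Hom(\Diamond_m,\triangle_n)$ and $\Hom(\Diamond_m,\Diamond_n)$.
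\end{abstract}

\maketitle

\section{Introduction}

The affine maps between two convex polytopes $P$ and $Q$ form a polytope $\Hom(P,Q)$. Its facets can be read off from $P$ and $Q$, but its set of vertices $\vertex(P,Q)$ is hard to determine \cite{BCG}. Gubeladze and Love \cite{GL} studied the nine cases in which $P$ and $Q$ are simplices $\triangle$, cubes $\Box$, or crosspolytopes $\Diamond$. Eight of them are described there. For the ninth number,
$$
\nu(m,n)=\#\vertex(\Box_m,\Diamond_n),
$$
they give a lower bound of order $m^2n^2$ \cite[Proposition 7.1]{GL} and the computed value $\nu(3,4)=27968$.

The ninth case is a known hard problem in disguise. The polytope $\Hom(\Box_m,\Diamond_n)$ is polar to the cut polytope of the complete bipartite graph $K_{m+1,n}$, whose facets are the tight correlation Bell inequalities (Section \ref{bell}). Indeed, $27968$ is the number of facets for $K_{4,4}$ in \cite{DD}. Testing membership in these cut polytopes is NP-complete, so a simple list of the facets is not expected \cite{AII}. We count them instead. All logarithms are to base $2$.

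\begin{theorem}\label{main}
As $m\to\infty$, uniformly in $n\ge m$,
$$
\log\nu(m,n)=(1+o(1))\cdot
\begin{cases}
mn\log(n\sqrt m)&\text{if}\ n\le2^m,\\
2^m(m^2+\log n)&\text{if}\ n\ge2^m.
\end{cases}
$$
In particular, $\nu(n,n)=n^{(3/2+o(1))n^2}$.
\end{theorem}

Since $\nu(m,n)=\nu(n-1,m+1)$, the theorem covers every way in which $m$ and $n$ can both tend to infinity. For fixed $m\ge3$, the function $\nu(m,-)$ is a polynomial of degree $2^m$ (Lemma \ref{polynomial}).

Many families of facets of cut polytopes are known \cite{DL,AII2}, and complete lists exist for small graphs \cite{AII,DD}. We are not aware of an earlier lower bound that is superexponential in the dimension, for either complete or complete bipartite graphs. The first $0/1$-polytopes with superexponentially many facets were the random ones of B\'ar\'any and P\'or \cite{BP}. Recently Castillo and Ferroni \cite{CF} constructed $d$-dimensional ones with $d^{(1-o(1))d}$ facets, which is the largest possible growth. In those works the polytope is chosen for the purpose, whereas here it is given.

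The paper is arranged as follows.

\smallskip\noindent$\centerdot$ Section \ref{upper} gives the upper bound, by combining B\'ar\'any's volume argument (see \cite{KRSZ}) with Urysohn's inequality.

\smallskip\noindent$\centerdot$ Sections \ref{independent}--\ref{boxdiamond} show that this bound is attained to first order in the exponent. A small share of the $n$ components of a map is spent on pinning down the others. Each of the others can then be chosen independently from a large supply of affine functions.

\smallskip\noindent$\centerdot$ In Section \ref{cut} we deduce that the cut polytope of $K_N$ has $N^{(3/4+o(1))N^2}$ facets.

\smallskip\noindent$\centerdot$ Section \ref{diamond} sharpens the estimates in \cite{GL} for $\#\vertex(\Diamond_m,\triangle_n)$ and $\#\vertex(\Diamond_m,\Diamond_n)$ to logarithmic asymptotics.

\smallskip Several ingredients have earlier sources. The triangular structure in Lemma \ref{triangular} is modeled on H{\aa}stad's threshold functions with large weights \cite{H}; see also \cite{AV}. Auxiliary $0/1$-coordinates that store the values of a convex function, as in Proposition \ref{sparse}, appear in \cite{CF}. Counting subspaces spanned by random vertices of a cube goes back to the enumeration of threshold functions \cite{Z}. Lemma \ref{polynomial} is an elementary analog of the result of \cite{ZG} on the number of settings that a tight Bell inequality can require.

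\section{Preliminaries}

\subsection{Notation} We put $[n]=\{1,\ldots,n\}$, $I^m=\{0,1\}^m$, and $t^+=\max(t,0)$. A \emph{face} of $I^m$ is obtained by fixing some coordinates. The Hamming distance $d(x,G)$ from $x$ to a face $G$ is an affine function of $x$, and the indicator function of $G$ is
$$
{\bf1}_G=(1-d(-,G))^+.
$$
For $x\in I^m$ we let $|x|$ be the sum of its coordinates.

\subsection{The polar polytope}\label{bell} For a graph $G$ with node set $V$, let $\Cut(G)$ be the convex hull of the vectors $(x_ix_j)_{ij\in G}$, $x\in\{\pm1\}^V$. It is full-dimensional and has $0$ in its interior.

An affine map with components $\ell_j=a_{j0}+\sum_ia_{ji}x_i$ sends $\Box_m$ to $\Diamond_n$ if and only if $\sum_j|\ell_j|\le1$ on $\{\pm1\}^m$. This says that $\sum a_{ji}x_iy_j\le1$ for all $x\in\{\pm1\}^{m+1}$ and $y\in\{\pm1\}^n$. So $\Hom(\Box_m,\Diamond_n)$ is polar to $\Cut(K_{m+1,n})$, and $\nu(m,n)=\nu(n-1,m+1)$.

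From now on we identify the vertex set of $\Box_m$ with $I^m$.

\subsection{Zero components} Let $\nu_k(m)$ be the number of vertices of $\Hom(\Box_m,\Diamond_k)$ with no zero component.

\begin{lemma}\label{polynomial}
We have $\nu(m,n)=\sum_{k=1}^{2^m}\binom nk\nu_k(m)$. If $m\ge3$ then $\nu_{2^m}(m)>0$.
\end{lemma}

\begin{proof}
Call $x\in I^m$ \emph{saturated} for $f=(\ell_1,\ldots,\ell_k)$ if $\sum|\ell_j(x)|=1$. Suppose $f$ is the midpoint of $f',f''\in\Hom(\Box_m,\Diamond_k)$. By the equality case of the triangle inequality, such an $x$ is saturated for $f'$, and $\ell_j(x)=0$ implies $\ell'_j(x)=0$.

The saturated points of a vertex affinely span $\RR^m$. Otherwise small multiples of an affine function vanishing on them could be added to $\ell_1$. Hence appending zero components to a vertex gives a vertex, and so does deleting them. If $k>2^m$, there is a nontrivial relation $\sum c_j|\ell_j|=0$ on $I^m$. When no $\ell_j$ is zero, the maps with components $(1+tc_j)\ell_j$ show that $f$ is not a vertex. This proves the formula.

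For $p\in I^m$ put $\ell_p=c(1-d(-,p))$, where $c>0$ is such that $\sum_p|\ell_p|=1$ identically. The $|\ell_p|$ are the translates of $c(|x|-1+2\cdot{\bf1}_{\{0\}})$ under the group $({\mathbb Z}/2)^m$. The unnormalized Fourier coefficients of this function are positive in degree $0$, equal to $c(2-2^{m-1})$ in degree $1$, and equal to $2c$ in higher degrees. So for $m\ge3$ the $|\ell_p|$ are linearly independent. If $(\ell_p)_p$ is the midpoint of $f'$ and $f''$, then $\ell'_p$ vanishes at the $m$ neighbors of $p$, so $\ell'_p=c_p\ell_p$. Linear independence gives $|c_p|=1$. The same holds for $f''$, and hence $c_p=1$.
\end{proof}

\subsection{A corner cone} A \emph{system} is a tuple $\ell=(\ell_0;\ell_1,\ldots,\ell_n)$ of affine functions on $I^m$ satisfying
$$
\ell_1^++\cdots+\ell_n^+\le\ell_0\quad\text{on}\ I^m.
$$
We call $\ell_1,\ldots,\ell_n$ its \emph{rows}, and the points where equality holds its \emph{tight points}. The systems form a pointed polyhedral cone $\cC(m,n)$. Let $E(m,n)$ be the number of its extreme rays. A system $\ell'$ is a \emph{summand} of $\ell$ if $\ell-\ell'$ is a system.

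\begin{lemma}\label{corner}
\begin{itemize}
\item[(a)] $\nu(m,n+1)\ge E(m,n)$.
\item[(b)] $E(m,n)$ is nondecreasing in $m$ and in $n$.
\item[(c)] Let $\ell'$ be a summand of $\ell$ and $p$ a tight point of $\ell$. Then $p$ is tight for $\ell'$. Moreover, $\ell_j(p)\ge0$ implies $\ell'_j(p)\ge0$, and $\ell_j(p)\le0$ implies $\ell'_j(p)\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $\ell_{n+1}=1-2\ell_0+\sum_{j=1}^n\ell_j$. For $\ell$ near $0$ this function is positive, and so
$$
\sum_{j=1}^{n+1}|\ell_j|=1-2\Big(\ell_0-\sum_{j=1}^n\ell_j^+\Big).
$$
Thus $\cC(m,n)$ is isomorphic to the corner cone of $\Hom(\Box_m,\Diamond_{n+1})$ at the constant map $e_{n+1}$. Its extreme rays correspond to the neighbors of this vertex.

(b) Restriction to a facet of the cube, and deletion of a row, are linear surjections between the corresponding cones.

(c) With $\ell''=\ell-\ell'$, at $p$ we have
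$$
\ell_0=\sum\ell_j^+\le\sum(\ell'_j)^++\sum(\ell''_j)^+\le\ell'_0+\ell''_0=\ell_0.
$$
So $p$ is tight for $\ell'$, and $\ell'_j(p)$ and $\ell''_j(p)$ never have opposite signs.
\end{proof}

\subsection{Random vertices of a cube} We use the following theorem of Tikhomirov.

\begin{theorem}[\cite{T}]\label{tikhomirov}
A uniformly random $k\times k$ matrix with entries $\pm1$ is singular with probability $(1/2+o(1))^k$.
\end{theorem}

Equivalently, $k$ independent uniform points of $I^{k-1}$ are affinely dependent with probability $2^{-k+o(k)}$.

\section{The upper bound}\label{upper}

\begin{lemma}\label{volume}
Assume $X\subset\{\pm1\}^d$, $\#X\le2^q$, and $0$ is an interior point of $\conv(X)$. Then $\conv(X)$ has at most $(7\sqrt{qd})^d$ facets.
\end{lemma}

\begin{proof}
A nonzero $d\times d$ determinant with entries $\pm1$ is a multiple of $2^{d-1}$. So the pyramid with apex $0$ over any facet has volume at least $2^{d-1}/d!$.

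Let $\xi$ be a standard Gaussian vector and $\mathbb B$ the unit ball in $\RR^d$. Urysohn's inequality \cite{S} states that
$$
\Big(\frac{\vol\conv(X)}{\vol\mathbb B}\Big)^{1/d}\le\frac{\EE\max_{x\in X}\xi\cdot x}{\EE\|\xi\|}.
$$
The numerator on the right is at most $\sqrt{2dq\ln2}$, the denominator is at least $\sqrt{2d/\pi}$, and $\vol\mathbb B\le(2\pi e/d)^{d/2}$. Hence $\vol\conv(X)\le(7\sqrt{q/d})^d$. Dividing by $2^{d-1}/d!\ge d^{-d}$ gives the claim.
\end{proof}

For $\Cut(K_{m+1,n})$ with $n\ge m$, we can take $d=(m+1)n$ and $q=3n$. Therefore
\begin{equation}\label{upperbound}
\log\nu(m,n)\le(1+o(1))\,mn\log(n\sqrt m)\qquad(m\to\infty,\ n\ge m).
\end{equation}

\section{Choosing rows independently}\label{independent}

In this section we turn $R$ affine functions of a suitable kind into $R^N$ extreme systems. Let $S,T\subset I^b$, and denote the last $s$ coordinates of $I^b$ by $u_1,\ldots,u_s$.

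\smallskip\noindent$\centerdot$ The pair $(S,T)$ has \emph{cost at most $f$} if, for every function $F:I^b\to\RR$ vanishing on $T$ and every sufficiently large $\Lambda$, there are affine functions $\phi_1,\ldots,\phi_f$ with $F+\sum\phi_i^+\le\Lambda$ on $I^b$ and with equality on $S\cup T$.

\smallskip\noindent$\centerdot$ A nonconstant affine function $g$ is \emph{rigid} for $(S,T)$ if $g\le0$ on $T$ and the zeros of $g$ in $S\cup T$ affinely span a hyperplane.

\smallskip\noindent$\centerdot$ The function $g$ \emph{peaks at} $a\in I^s$ if, for each $i$, its coefficient at $u_i$ is positive when $a_i=1$ and negative when $a_i=0$.

\smallskip\noindent$\centerdot$ The pair $(S,T)$ is \emph{$R$-rich} if $T\subset I^{b-s}\times\{0\}$ and, for every $a\in I^s$, there are $R$ pairwise non-proportional rigid functions peaking at $a$.

\smallskip\noindent$\centerdot$ A pair $(O,D)$ of disjoint subsets of $I^r$ is \emph{admissible} if for every $v\in O$ there are a point $c(v)\in D$ and an affine function $d_v$ that vanishes at $v$ and $c(v)$ and is positive on the rest of $O\cup D$.

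\begin{theorem}\label{amplify}
Let $s\ge6$ and $j=\lfloor s/3\rfloor-1$. Assume $(S,T)$ is $R$-rich and has cost at most $f$, and $(O,D)$ is admissible. If $1\le N\le(1-3\cdot4^{-j})\,2^s\,\#O$, then
$$
E\big(b+r,\ N+f\cdot\#D+\#O+6\big)\ge R^N.
$$
\end{theorem}

\begin{proof}
We write the points of $I^{b+r}$ as $(y,v')\in I^b\times I^r$, and say that $(y,v')$ lies \emph{over} $v'$.

Fix disjoint $j$-element sets $J_1,J_2,J_3\subset[s]$ and three further indices $i_1,i_2,i_3\in[s]$. For $t$ modulo $3$, let $G_t\subset I^b$ be the face where $u_i=0$ for $i\in J_t$ and $u_i=1$ for $i\in J_{t+1}$. Split it into halves $G_t^0$ and $G_t^1$ according to the value of $u_{i_t}$. The $G_t$ are pairwise disjoint and miss $T$. Every coordinate of $I^b$ varies on at least one of the $G_t^0$.

By the bound on $N$, we can fix $N$ pairs $(a,v)\in I^s\times O$ such that $I^{b-s}\times\{a\}$ misses $G_1\cup G_2\cup G_3$. For each of these pairs choose one of the $R$ rigid functions $g$ peaking at $a$. We will produce an extreme ray from which all $N$ choices can be recovered.

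\medskip\noindent\emph{The system.} Rescale each $g$ so that its coefficients at the $u_i$ have absolute value at least $1$. Then $g$ is maximal at a point $y_g\in I^{b-s}\times\{a\}$, and $g\le\max g-1$ outside $I^{b-s}\times\{a\}$. We take $\ell_0=\Lambda$, a large constant, and four kinds of rows.

\smallskip\noindent(i) For each pair $(a,v)$ with its function $g$, the row
$$
\rho(y,v')=g(y)+(1-\max g)\,h(v')-C\,d_v(v').
$$
Here $h$ is affine with $h(v)=1$ and $h(c(v))=0$. The constant $C$ is so large that $\rho<0$ over all points of $O\cup D$ other than $v$ and $c(v)$. Over $c(v)$ we have $\rho=g$. Over $v$ we have $\rho\le1$, with equality at $y_g$, and $\rho\le0$ outside $I^{b-s}\times\{a\}$.

\smallskip\noindent(ii) The six rows $\theta_t^\epsilon(y,v')=1-d(y,G_t^\epsilon)$, $\epsilon=0,1$.

\smallskip\noindent(iii) For each $v\in O$, the row $\gamma_v(y,v')=(\Lambda-1)(1-d(v',v))$.

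\smallskip\noindent(iv) For each $c\in D$, let $F_c$ be the sum over $c$ of the positive parts of the rows (i) and (ii). It vanishes on $T$ and does not depend on $\Lambda$. Take $\phi_1,\ldots,\phi_f$ for $F_c$ as in the definition of cost, and use the rows $\phi_i(y)-C'd(v',c)$. The constant $C'$ is so large that these rows are negative except over $c$.

\smallskip For large $\Lambda$ this is a system $\ell$. Indeed, over $c\in D$ the required inequality holds by (iv), and it is tight on $S\cup T$. Over $v\in O$ the row $\gamma_v$ contributes $\Lambda-1$. The positive parts of the other rows are at most $1$ there and have disjoint supports. So the inequality holds, and it is tight on the faces $G_t$ and at the points $y_g$ belonging to $v$. Over the remaining points only the rows (i) and (ii) contribute, and they do not depend on $\Lambda$.

\medskip\noindent\emph{Its summands.} Let $\ell'$ be a summand of $\ell$, and mark its rows by primes. For $v\in O$, consider the affine function $\omega_v(y)=\ell'_0(y,v)-\gamma'_v(y,v)$. At each of the tight points over $v$ just listed, $\gamma_v$ and exactly one other row are positive. So Lemma \ref{corner}(c) gives
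$$
\omega_v(y)=(\theta_t^0)'(y,v)\quad\text{for}\ y\in G_t^0,\qquad\qquad\omega_v(y_g)=\rho'(y_g,v).
$$
The row $\theta_t^0$ vanishes on the tight set $G_t^1\times O$, and hence so does $(\theta_t^0)'$. This set is a translate of $G_t^0\times O$, so $(\theta_t^0)'$ is constant on $G_t^0\times O$. Thus the functions $\omega_v$ are constant on $G_t^0$, with a value independent of $v$. Every coordinate varies on some $G_t^0$, so all the $\omega_v$ are equal to one constant $\omega(\ell')$.

This constant depends linearly on $\ell'$, and $\omega(\ell)=1$. Writing $\ell$ as a sum of extreme systems, we find an extreme summand $\ell'$ with $\omega(\ell')>0$.

Consider a row $\rho$ of type (i). We have $\rho'(y_g,v)=\omega(\ell')>0$, whereas $\rho'\le0$ on $G_1\times\{v\}$ by Lemma \ref{corner}(c). So $\rho'(-,c(v))$ is a nonconstant affine function of $y$. By the same lemma it vanishes at the zeros of $g$ in $S\cup T$. As $g$ is rigid, $\rho'(-,c(v))$ is a nonzero multiple of $g$. Therefore the ray of $\ell'$ determines all $N$ choices.
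\end{proof}

\section{Rich pairs of small cost}\label{rich}

We construct two families of rich pairs. The first will serve when $n$ is exponential in $m$, and the second when it is subexponential.

\begin{proposition}\label{dense}
For $1\le s\le b$, there is an $R$-rich pair $(S,\emptyset)$ in $I^b$ with cost at most $\min(b2^s,2^b)$ and $\log R\ge sb-o(b^2)$, as $b\to\infty$.
\end{proposition}

\begin{proposition}\label{sparse}
Assume $m\to\infty$, $n\ge m$, and $\log n=o(m)$. Put $s=\lceil\log n\rceil+1$. For some $b<m$, there is an $R$-rich pair in $I^b$ with cost $o(n)$ and
$$
\log R\ge(1-o(1))\,m\log(n\sqrt m).
$$
\end{proposition}

We first record two ways to bound the cost. A \emph{$w$-term} is a product ${\bf1}_G\cdot\psi$, where $G$ is a face of codimension at most $w$ and $\psi$ is affine.

\begin{lemma}\label{cost}
\begin{itemize}
\item[(a)] Adding one point to $S$ raises the cost of $(S,T)$ by at most $1$. In particular, $(S,\emptyset)$ has cost at most $\#S$.
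\item[(b)] Suppose that for every $F$ vanishing on $T$ there is a sum $\Phi$ of at most $q$ $w$-terms with $F+\Phi\le0$ and with equality on $S\cup T$. Then $(S,T)$ has cost at most $(w+1)q+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Add a suitable nonnegative multiple of $(1-d(-,p))^+$, where $p$ is the new point.

(b) For $C\ge\max|\psi|$ we have
$$
{\bf1}_G\cdot\psi+C=\big(\psi+C-2C\,d(-,G)\big)^++C\,(1-{\bf1}_G).
$$
The complement of $G$ is a disjoint union of at most $w$ faces. So the right hand side is a sum of at most $w+1$ positive parts of affine functions. For large $\Lambda$, the function $\Lambda+\Phi$ is a sum of at most $q$ such expressions and a positive constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
Take $b$ independent uniform points of $I^b$. By Theorem \ref{tikhomirov}, the expected number of points of $I^b$ in their affine hull is at most $2^\delta$, for some $\delta=o(b)$. By the same theorem, with probability $1-o(1)$ the points are affinely independent after deletion of any one coordinate. In that case they span a hyperplane whose equation involves every coordinate.

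By Markov's inequality, with probability at least $1/2$ they span such a hyperplane and it contains at most $2^{\delta+2}$ points of $I^b$. Call such a $b$-tuple \emph{good}. By averaging, we can fix the first $b-s$ coordinates $x_1,\ldots,x_b\in I^{b-s}$ of the points so that at least $2^{sb-1}$ completions are good.

Put $S=\{x_1,\ldots,x_b\}\times I^s$. A hyperplane comes from at most $2^{(\delta+2)b}$ good tuples. So $S$ spans at least $2^{sb-1-(\delta+2)b}$ hyperplanes whose equations involve every coordinate. The reflections $u_i\mapsto1-u_i$ preserve $S$ and permute the possible peaks transitively. Hence each $a\in I^s$ is the peak of an equation of at least a $2^{-s}$ fraction of all such hyperplanes. The cost is bounded by Lemma \ref{cost}(a).
\end{proof}

The factor $\sqrt m$ in Proposition \ref{sparse} comes from the next lemma. Fix $\tau\ge2$ and put
$$
B=(\tau+1)2^\tau,\qquad\cA=\{\alpha\subset[\tau]\ |\ \#\alpha\ge2\},\qquad M_\alpha=2^{\tau(\#\alpha-1)}.
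$$

\begin{lemma}\label{triangular}
For every natural number $K$ there are

\noindent$\centerdot$ a set $P\subset I^B$ of $B-2\cdot\#\cA$ vectors,

\noindent$\centerdot$ vectors $y_{\alpha,k}\in I^B$ for $\alpha\in\cA$ and $0\le k<M_\alpha$, which for fixed $\alpha$ are affine functions of the binary digits of $k$,

\noindent$\centerdot$ integers $\Lambda_\alpha$ for $\alpha\in\cA$, with $K\le\Lambda_\alpha\le2^{6\tau^3}K$,

\noindent with the following property. For any integers $0\le\zeta_p<K$ and $0\le k_\alpha<M_\alpha-1$, the $B$ equations
\begin{equation}\label{equations}
\begin{aligned}
a\cdot p&=\zeta_p&&(p\in P),\\
a\cdot y_{\alpha,k}&=\Lambda_\alpha(k+1)^2&&(\alpha\in\cA,\ k=k_\alpha,k_\alpha+1)
\end{aligned}
\end{equation}
have a unique solution $a\in\RR^B$. It satisfies $a\cdot y_{\alpha,k}<\Lambda_\alpha(k+1)^2$ for all other $k$.
\end{lemma}

\begin{proof}
Index the coordinates of $\RR^B$ by the pairs $(t,\gamma)$ with $0\le t\le\tau$ and $\gamma\subset[\tau]$. For $\alpha\subset[\tau]$, let $\mu_{0,\alpha}$ be the unit vector at $(0,\alpha)$. For $t\ge1$, let $\mu_{t,\alpha}$ be the indicator vector of $\{(t,\gamma)\ |\ \gamma\supset\alpha\}$. These vectors form a basis.

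Let $\alpha\in\cA$, $j=\#\alpha$, and $H=2^{j-1}$, so that $M_\alpha=H^\tau$. For $t\ge1$ and $\delta\subset\alpha$, the indicator vector of $\{(t,\gamma)\ |\ \gamma\cap\alpha=\delta\}$ equals
\begin{equation}\label{cell}
\sum_{\delta\subset\beta\subset\alpha}(-1)^{\#(\beta\setminus\delta)}\mu_{t,\beta}.
\end{equation}
Call these $2H$ vectors the \emph{$t$-cells} of $\alpha$. They have disjoint supports. The coefficient of $\mu_{t,\alpha}$ is $+1$ in $H$ of them, the \emph{positive} cells, and $-1$ in the other $H$, the \emph{negative} cells.

The set $P$ consists of the $\mu_{t,\alpha}$ with $\#\alpha\le1$, together with the vectors
$$
p_{t,\alpha}=\mu_{t,\alpha}+\big(\text{the sum of the negative $(t-1)$-cells of $\alpha$}\big),\qquad\alpha\in\cA,\ 2\le t\le\tau.
$$
Write $k=\sum_{t=1}^\tau k^{(t)}H^{t-1}$ in base $H$, and put
$$
y_{\alpha,k}=\mu_{0,\alpha}+\sum_{t=1}^\tau\big(\text{a sum of $k^{(t)}$ positive $t$-cells of $\alpha$}\big).
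$$
To specify the cells, fix disjoint groups of $1,2,4,\ldots,H/2$ positive $t$-cells and select groups according to the binary digits of $k^{(t)}$. Finally, put $\Theta=2^{\tau^2}$ and $\Lambda_\alpha=K\Theta^{6j}$.

We show by induction on $\#\alpha$ that the equations belonging to $\alpha$ determine the numbers $a_t=a\cdot\mu_{t,\alpha}$, and that $|a_t|\le K\Theta^{6\#\alpha+3}$. This is clear for $\#\alpha\le1$.

Let $j=\#\alpha\ge2$, and abbreviate $M=M_\alpha\le\Theta/2^\tau$ and $\Lambda=\Lambda_\alpha$. The values $a\cdot\mu_{t,\beta}$ with $\beta\subsetneq\alpha$ are already known, and are at most $A=K\Theta^{6j-3}$ in absolute value. By (\ref{cell}), the equation for $p_{t,\alpha}$ prescribes $a_t-Ha_{t-1}$ to be a known number of absolute value at most $K+4^\tau A\le A'$, where $A'=2\cdot4^\tau A$. So these equations are equivalent to
$$
a_t=H^{t-1}a_1+\epsilon_t\qquad(1\le t\le\tau),
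$$
with known numbers $\epsilon_t$ satisfying $|\epsilon_t|\le H^{t-1}A'$. Using (\ref{cell}) again, we get
$$
a\cdot y_{\alpha,k}=a_0+ka_1+\epsilon(k),\qquad|\epsilon(k)|\le(M+\tau)A'\le\Theta^2A=\Lambda/\Theta,
$$
where $\epsilon(k)$ does not depend on $a_0$ and $a_1$.

The sequence $q(k)=\Lambda(k+1)^2-\epsilon(k)$ has second differences at least $2\Lambda-4\Lambda/\Theta>0$. The two remaining equations say that the line $a_0+ka_1$ agrees with $q$ at $k_\alpha$ and $k_\alpha+1$. They determine $a_0$ and $a_1$, and strict convexity gives the strict inequality for all other $k$. Since $0<q(k)\le2\Lambda M^2$, we have $|a_1|\le2\Lambda M^2$. Hence $|a_t|\le3\Lambda M^3\le\Lambda\Theta^3$ for all $0\le t\le\tau$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sparse}]
Put $\tau=\lfloor\log m-\sqrt{\log m}\rfloor$, and let $K=2^\kappa$ be the largest power of $2$ not exceeding $n/(\log n)^{16}$. We apply Lemma \ref{triangular} with these parameters.

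\medskip\noindent\emph{Coordinates.} A point of $I^b$ is written $(y^1,\ldots,y^L,\sigma,z,z',u)$, where:

\noindent$\centerdot$ $y^1,\ldots,y^L\in I^B$ are called \emph{blocks};

\noindent$\centerdot$ $\sigma$ consists of binary codes for a block number $\lambda\in[L]$, a \emph{type} $\eta\in P\sqcup\cA$, and an integer $k$, of lengths $\lceil\log m\rceil$, $\lceil\log m\rceil$, and $\tau^2$;

\noindent$\centerdot$ $z=(z_1,\ldots,z_\beta)$ with $\beta=\kappa+8\tau^3$ encodes the integer $\langle z\rangle=\sum2^{i-1}z_i$;

\noindent$\centerdot$ $z'=(z'_0,\ldots,z'_\beta)$ and $u\in I^s$.

\noindent The number $w$ of coordinates outside the blocks is $O(\log n+\log^3m)=o(m)$. We put $L=\lfloor(m-1-w)/B\rfloor$. Then $b=LB+w<m$ and $LB=(1-o(1))m$.

\medskip\noindent\emph{The pair.} Consider the points with a valid block number $\lambda$, all other blocks zero, $z'=0$, and $u=0$. Among them:

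\noindent$\centerdot$ $S_0$ consists of those with $\eta=p\in P$, $y^\lambda=p$, $k=0$, and $\langle z\rangle<K$;

\noindent$\centerdot$ $T$ consists of those with $\eta=\alpha\in\cA$, $k<M_\alpha$, $y^\lambda=y_{\alpha,k}$, and $\langle z\rangle=\Lambda_\alpha(k+1)^2$.

\noindent The last number is less than $2^\beta$, so it can be encoded by $z$. Next, let $Z$ consist of the following $O(w)$ points, in which all coordinates not mentioned are zero:

\noindent$\centerdot$ the origin and the unit vectors in the $\sigma$-coordinates;

\noindent$\centerdot$ for $i\in[\beta]$, the two points with $z=e_i$ and either $z'=e_i$ or $z'=e_0+\cdots+e_{i-1}$;

\noindent$\centerdot$ for $i\in[s]$, the two points with $u=e_i$ and either $z=e_1$ or $z'=e_0$.

\noindent We put $S=S_0\cup Z$.

\medskip\noindent\emph{Richness.} Choose the data $(\zeta_p,k_\alpha)$ separately for each block $\lambda$, and let $a^\lambda$ solve (\ref{equations}). For any signs $\pm$, put
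$$
g=\sum_{\lambda=1}^La^\lambda\cdot y^\lambda-\langle z\rangle+z'_0+\sum_{i=1}^\beta2^{i-1}z'_i+\sum_{i=1}^s\pm u_i.
$$
By Lemma \ref{triangular}, $g\le0$ on $T$. Each equation in (\ref{equations}) gives a zero of $g$ in $S_0\cup T$. Also, $g$ vanishes at the points in the first two groups of $Z$, and at one point of each pair in the third group.

Suppose an affine function $g'$ vanishes at all these zeros and has coefficient $0$ at $z'_0$. By the first group of $Z$, its constant term and its $\sigma$-coefficients are zero. By the second group and induction on $i$, so are its coefficients at $z_i$ and $z'_i$. By the third group, so are those at the $u_i$. Finally, its coefficients on each block solve the homogeneous version of (\ref{equations}), and so they vanish too. Hence $g'=0$, which shows that $g$ is rigid.

The signs can be chosen to give any peak. The vector $a^\lambda$ determines its data, so different data give non-proportional functions. We have $\#P\ge(\tau-1)2^\tau$ and $\log(M_\alpha-1)\ge\tau(\#\alpha-1)-1$. The last expression is negative for $\#\alpha\le1$, so we may sum it over all $\alpha\subset[\tau]$. Thus $(S,T)$ is $R$-rich with
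$$
\log R\ge L2^\tau\big((\tau-1)\kappa+\tau^2/2-\tau-1\big)=(1-o(1))\,m\,(\kappa+\tau/2).
$$
This is the required bound, because $\kappa\sim\log n$ and $\tau\sim\log m$.

\medskip\noindent\emph{Cost.} We construct a function $\Pi\ge0$ with zero set $S_0\cup T$ that is a sum of few $w$-terms. Let ${\bf1}_\lambda$ and ${\bf1}_\eta$ be the indicators of the faces on which $\sigma$ contains the code of $\lambda$ and of $\eta$, respectively. The function
$$
\Pi_1=1+\sum_\lambda|y^\lambda|-\sum_\lambda{\bf1}_\lambda\cdot(1+|y^\lambda|)
$$
is nonnegative. It vanishes exactly when the block number is valid and all other blocks are zero. In that case $\bar y=\sum_\lambda y^\lambda$ lies in $I^B$.

Write $\Delta(y,y')=\sum_i(y_i+y'_i-2y_iy'_i)$, which is the Hamming distance on $I^B$. For $p\in P$ and $\alpha\in\cA$ put
\begin{align*}
\Pi_p&=\Delta(\bar y,p)+\Sigma_p,\\
\Pi_\alpha&=\Delta(\bar y,y_{\alpha,k})+\big(\langle z\rangle-\Lambda_\alpha(k+1)^2\big)^2+\Sigma_\alpha.
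\end{align*}
Here $\Sigma_p$ is the sum of the coordinates of $z'$ and $u$, the digits of $k$, and the $z_i$ with $i>\kappa$. Likewise, $\Sigma_\alpha$ is the sum of the coordinates of $z'$ and $u$ and of the digits of $k$ beyond the lowest $\log M_\alpha$. The vector $y_{\alpha,k}$ is read as an affine function of those lowest digits. For large $C$, the function
$$
\Pi=C\,\Pi_1+1+\sum_\eta{\bf1}_\eta\cdot(\Pi_\eta-1)
$$
is nonnegative with zero set $S_0\cup T$. Each $\Pi_\eta$ is a polynomial of degree at most $4$ in the coordinates outside the blocks, with coefficients affine in the blocks. There are at most $B$ types. So $\Pi$ is a sum of at most $L+2+B(w+1)^4$ $w$-terms.

Now let $F$ vanish on $T$. For $0\le\zeta<K$, let $G_\zeta$ be the face $\langle z\rangle=\zeta$. It misses $T$, because $\Lambda_\alpha\ge K$. The points of $S_0\cap G_\zeta$ have linearly independent block parts, since $P$ is linearly independent by the uniqueness in (\ref{equations}). So some affine function $\psi_\zeta$ equals $-F$ on $S_0\cap G_\zeta$. For large $C'$, the function
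$$
\Phi=\sum_\zeta{\bf1}_{G_\zeta}\cdot\psi_\zeta-C'\,\Pi
$$
satisfies $F+\Phi\le0$, with equality on $S_0\cup T$.

By Lemma \ref{cost}, the cost of $(S,T)$ is $O(w^5(K+L+B))$. We have $w=O(\log^3n)$. Also $K\le n/(\log n)^{16}$, and the same bound holds eventually for
$$
L\le2^{1+\sqrt{\log n}}\qquad\text{and}\qquad B\le(1+\log n)\,n\,2^{-\sqrt{\log n}}.
$$
So the cost is $o(n)$.
\end{proof}

\section{$\vertex(\Box_m,\Diamond_n)$}\label{boxdiamond}

The lower bound in Theorem \ref{main} is already attained by the neighbors of a single constant map.

\begin{theorem}\label{lower}
As $m\to\infty$, uniformly for $m\le n\le2^m$,
$$
\log E(m,n-1)\ge(1-o(1))\,mn\log(n\sqrt m).
$$
\end{theorem}

\begin{proof}
By passing to subsequences, it is enough to treat the three cases below. In each of them we choose the data for Theorem \ref{amplify} so that
\begin{gather*}
b+r\le m,\qquad s\to\infty,\qquad f\cdot\#D+\#O=o(n),\qquad2^s\,\#O\ge(1-o(1))n,\\
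\log R\ge(1-o(1))\,m\log(n\sqrt m).
\end{gather*}
We can then take $N=(1-o(1))n$ while keeping the number of rows below $n$. The claim follows by Lemma \ref{corner}(b).

\smallskip\noindent\emph{Case 1: $\log n=o(m)$.} Use Proposition \ref{sparse} with $r=1$, $O=\{1\}$, and $D=\{0\}$.

\smallskip\noindent\emph{Case 2: $2^{\epsilon m}\le n\le2^{m-2}$ for a fixed $\epsilon>0$.} Put
$$
r=\lceil2\log m\rceil,\qquad b=m-r,\qquad s=\lceil\log n\rceil-r+2\le b.
$$
Proposition \ref{dense} gives $f\le b2^s\le8n/m$ and $\log R\ge(1-o(1))\,m\log n$. This suffices, because $\log m=o(\log n)$. Let $O=\{v\in I^r\ |\ v_1=1\}$ and $D=\{0\}$. This pair is admissible, with
$$
d_v(v')=d(v',v)-|v|\,(1-v'_1).
$$
Moreover, $\#O\le m^2$ and $2^s\,\#O\ge2n$.

\smallskip\noindent\emph{Case 3: $2^{m-2}<n\le2^m$.} Let $r$ be the largest number of the form $2^i-1$ not exceeding $\sqrt m$, and put $s=b=m-r$. Proposition \ref{dense} gives $f\le2^s$ and $\log R\ge(1-o(1))m^2$. Let $D\subset I^r$ be the Hamming code and $O$ its complement. Then $\#D=2^r/(r+1)$, and each $v\in O$ is adjacent to a point $c(v)\in D$. The pair is admissible, with $d_v$ the distance to the edge $\{v,c(v)\}$. Finally, $f\cdot\#D\le2^m/(r+1)$, $\#O\le2^{\sqrt m}$, and $2^s\,\#O=(1-o(1))2^m$.
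\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $m\le n\le2^m$, combine (\ref{upperbound}), Theorem \ref{lower}, and Lemma \ref{corner}(a). In particular,
$$
\log\nu(m,2^m)=(1+o(1))\,2^mm^2.
$$

Let $n\ge2^m$. Lemma \ref{polynomial} gives $\nu(m,n)\le n^{2^m}\nu(m,2^m)$, which is the required upper bound.

The same lemma gives $\nu(m,2^m)\le2^{2^m}\max_k\nu_k(m)$. So some $k\le2^m$ satisfies $\log\nu_k(m)\ge(1-o(1))2^mm^2$. On the other hand, $\nu_k(m)\le\nu(m,\max(k,m))$, and so (\ref{upperbound}) yields
$$
\log\nu_k(m)\le(1+o(1))\,m^2\max(k,m).
$$
Hence $k=(1-o(1))2^m$. Using $\nu(m,n)\ge\binom nk\nu_k(m)$, we conclude that
$$
\log\nu(m,n)\ge k(\log n-m)+\log\nu_k(m)\ge(1-o(1))\,2^m(m^2+\log n).\qedhere
$$
\end{proof}

\noindent\emph{Notice.} The theorem gives only the leading term of $\log\nu(m,n)$. We do not know whether $\log\nu(n,n)=\frac32n^2\log n+O(n^2)$.

\section{Facets of $\Cut(K_N)$}\label{cut}

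\begin{theorem}\label{cutfacets}
The polytope $\Cut(K_N)$ has $N^{(3/4+o(1))N^2}$ facets.
\end{theorem}

\begin{proof}
The upper bound is Lemma \ref{volume} with $d=\binom N2$ and $q=N$.

Fixing the sign at one node identifies the facets of $\Cut(K_{N+1})$ with the extreme rays of the cone of nonnegative quadratic functions on $I^N$. As in Lemma \ref{corner}(b), their number $Q(N)$ is nondecreasing in $N$.

The assignment $\ell\mapsto\ell_0(x)-\sum y_j\ell_j(x)$ identifies $\cC(n,n)$ with the cone of nonnegative functions on $I^n\times I^n$ that are affine in $x$ and in $y$ separately. The reflections of the coordinates preserve this cone and act transitively on $I^n\times I^n$. So it has at least $4^{-n}E(n,n)$ extreme elements $f$ with $f(0,0)=1$.

Fix $L\ge2$. For all $1\le i<j\le L$, choose such an element $f_{ij}=b_{ij}+a_{ij}$, with $b_{ij}$ bilinear and $a_{ij}$ affine. Introduce the $0/1$-variables $x^1,\ldots,x^L\in I^n$, $t_{ij}$ for $1\le i\le j\le L$, and $\xi_1,\xi_2$. Put
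\begin{align*}
\Pi&=\Big(1-\sum_{i\le j}t_{ij}\Big)^2+\sum_{i\le j}t_{ij}\sum_{k\ne i,j}|x^k|+(\xi_1+\xi_2)\sum_k\big(|x^k|+t_{kk}\big),\\
\Phi&=\sum_{i<j}\big(b_{ij}(x^i,x^j)+t_{ij}\,a_{ij}(x^i,x^j)\big)+\xi_1\xi_2-\xi_1-\xi_2+C\,\Pi.
\end{align*}
Where $\Pi=0$, exactly one $t_{ij}$ equals $1$, and $x^k=0$ for $k\ne i,j$. This zero set is covered by the following three kinds of faces:
\begin{itemize}
\item[(i)] $i=j$ and $\xi=0$, where $\Phi=0$;
\item[(ii)] $i<j$ and $\xi=0$, where $\Phi=f_{ij}(x^i,x^j)$;
\item[(iii)] $i<j$ and $x=0$, where $\Phi=(1-\xi_1)(1-\xi_2)$.
\end{itemize}
So $\Phi\ge0$ for large $C$.

Write $\Phi$ as a sum of extreme nonnegative quadratic functions $\Phi'$. Each of them vanishes wherever $\Phi$ does. By (i), no $\Phi'$ contains a product of two different coordinates of the same $x^i$. So on the face (ii) each $\Phi'$ is affine in $x^i$ and in $x^j$. Since $f_{ij}$ is extreme, $\Phi'$ restricts there to $\lambda_{ij}f_{ij}$ for some $\lambda_{ij}\ge0$.

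The restrictions of $\Phi'$ to two faces of kind (iii) differ by an affine function of $\xi$. This function vanishes at the three points $\xi\ne0$, and hence also at $\xi=0$. So all the $\lambda_{ij}$ are equal. Their common value is positive for at least one $\Phi'$, and the ray of that $\Phi'$ determines all the $f_{ij}$. Therefore
$$
\log Q\Big(Ln+\binom{L+1}2+2\Big)\ge\binom L2\big(\log E(n,n)-2n\big).
$$
By Theorem \ref{lower}, $\log E(n,n)\ge(3/2-o(1))\,n^2\log n$. Thus
$$
\log Q(N)\ge\big(1-1/L-o(1)\big)\cdot\tfrac34N^2\log N,
$$
and $L$ was arbitrary.
\end{proof}

\section{$\vertex(\Diamond_m,\triangle_n)$ and $\vertex(\Diamond_m,\Diamond_n)$}\label{diamond}

Let $W(m,k)$ be the number of vertices $f$ of $\Hom(\Diamond_m,\triangle_k)$ with $f(0)$ in the interior of $\triangle_k$. By \cite[Lemma 3.3]{GL}, these are the vertex maps of rank $k$. The proofs of \cite[Corollaries 5.5 and 6.2]{GL} establish the formulas
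\begin{align*}
\#\vertex(\Diamond_m,\triangle_n)&=\sum_{k=0}^{\min(m,n)}\binom{n+1}{k+1}W(m,k),\\
\#\vertex(\Diamond_m,\Diamond_n)&=(2n)^m+\sum_{k=0}^{\min(m,n-1)}2^{k+1}\binom n{k+1}W(m,k).
\end{align*}
As functions of $m$, the lower and upper bounds for $W(m,k)$ in \cite[Corollary 5.5(c)]{GL} grow exponentially, with bases $2k$ and $\binom{2k+2}{k+2}$. The true base is $2^k$, up to a factor linear in $k$.

\begin{proposition}\label{W}
We have $W(m,k)\le(k+3)^m2^{km}$. If $m\ge k$ and $k$ is sufficiently large, then $W(m,k)\ge\frac12(k+2)^{-m}2^{km}$.
\end{proposition}

\begin{corollary}
If $k=\min(m,n)\to\infty$, then the logarithms of $\#\vertex(\Diamond_m,\triangle_n)$ and of $\#\vertex(\Diamond_m,\Diamond_n)$ are both $(1+o(1))\,k\,(m+\log n)$.
\end{corollary}

\begin{proof}
Each of the sums above has at most $k+1$ terms, and each term is at most $(2n+2)^{k+1}(k+3)^m2^{km}$. The summand $(2n)^m$ also obeys the asserted upper bound. For the lower bound use the term with index $k-1$, which is at least $(n/k)^kW(m,k-1)$.
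\end{proof}

\begin{proof}[Proof of Proposition \ref{W}]
In barycentric coordinates, a map with $f(0)=z>0$ is given by $f(\pm e_i)_j=z_j(1\pm t_{ij})$. Here $t_1,\ldots,t_m$ are arbitrary points of the slice
$$
X_z=\{t\in[-1,1]^{k+1}\ |\ z\cdot t=0\}.
$$
If $f$ is a vertex, each $t_i$ is a vertex of $X_z$, so at most one of its coordinates differs from $\pm1$. A vertex $f$ is determined by the set of coordinates of the $f(\pm e_i)$ that vanish. For each $i$ there are at most $2^{k+1}+(k+1)2^k$ possible patterns. This gives the upper bound.

By Theorem \ref{tikhomirov}, at least half of all $k\times(k+1)$ sign matrices have no vanishing maximal minor. By changing the signs of columns, we see that a $2^{-k}$ fraction of these have a positive vector in the kernel. Take such a matrix, with rows $t_1,\ldots,t_k$ and kernel vector $z$ of coordinate sum $1$. Let $t_{k+1},\ldots,t_m$ be any vertices of $X_z$.

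The resulting map $f$ is a vertex. Indeed, suppose it is the midpoint of $f'$ and $f''$. The vanishing coordinates of $f(\pm e_i)$ force $f'(0)\cdot t_i=0$ for $i\le k$. So $f'(0)=f''(0)=z$, and then $f'=f''$ because all $t_i$ are vertices of $X_z$.

It remains to count the vertices of $X_z$. For each sign vector $t$, go from $t$ to $-t$ along the edges of the cube, changing the coordinates in order. This path passes through a vertex of $X_z$, and no point lies on more than $k+2$ of these paths. So $X_z$ has at least $2^{k+1}/(k+2)$ vertices, and
$$
W(m,k)\ge2^{k^2-1}\Big(\frac{2^{k+1}}{k+2}\Big)^{m-k}\ge\frac{2^{km}}{2(k+2)^m}.\qedhere
$$
\end{proof}

\end{document}
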